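\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsthm,amssymb,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\K}{\mathsf{K}}
\newcommand{\Kb}{\overline{\mathsf{K}}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\s}{{\scriptscriptstyle\mathrm{S}}}
\newcommand{\w}{{\scriptscriptstyle\Lambda}}
\DeclareMathOperator{\AR}{AR}
\DeclareMathOperator{\GR}{GR}
\DeclareMathOperator{\PR}{PR}
\DeclareMathOperator{\Q}{Q}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{char}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
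\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Isotropy and completeness indices]{Bounding Isotropy and Completeness Indices by the Pigeonhole Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Ye bounded the isotropy and completeness indices of a multilinear map in terms of tensor ranks, and deduced the optimal relation between subrank and geometric rank. We give a short proof of these bounds. If there is no complete subspace of a given dimension, then a single linear relation among values of the map holds on a large set, and such a relation cannot hold more often than the map vanishes. The argument treats general, alternating and symmetric maps together, and it removes the error terms from the bounds over finite fields. For symmetric maps, one of the original inequalities fails in every degree $d\ge 3$, and we correct it. Another is recovered except over finitely many finite fields in each degree, where we lose a factor of at most $d/2$.
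\end{abstract}
\maketitle

\section{Introduction}
The size of a multilinear map can be measured in several ways. The \emph{subrank} \cite{Strassen87} counts the independent scalar products that the map can compute, and the \emph{partition rank} \cite{Naslund20} counts the terms in a shortest decomposition. The \emph{analytic rank} \cite{GW11} and the \emph{geometric rank} \cite{KMZ} measure its zero set, by cardinality and by dimension respectively. Kopparty, Moshkovitz and Zuiddam asked how the geometric rank is related to the subrank. After partial results in \cite{CYbounds}, Chen and Ye \cite{CY} answered this question through two further invariants, the \emph{isotropy index} and the \emph{completeness index}, which extend notions studied by Qiao \cite{Qiao} for alternating maps.

The difficult part of \cite{CY} is to show that a map of large rank has a large complete subspace. There, a linearly independent family of values is enlarged one vector at a time, and each step requires a nonvanishing minor of a polynomial matrix. Over infinite fields, this minor comes from an argument with associated primes and an auxiliary graded algebra, modelled on Ananyan and Hochster \cite{AH}. Over finite fields, it comes from the Alon--F\"uredi bound \cite{AF} and an integer optimization. We show that the induction and all of these tools can be dropped: \emph{one application of the pigeonhole principle, by counting or by dimension, suffices}. The results are stated in Subsections~\ref{subsec:main} and~\ref{subsec:app}.

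\subsection{Main theorems}\label{subsec:main}
Let $F:\V_1\times\cdots\times\V_d\to\W$ be a nonzero multilinear map over a field $\K$. We write $\alpha(F)$ and $\beta(F)$ for its isotropy and completeness indices, with a subscript $\Lambda$ or $\mathrm S$ for the alternating or symmetric version. For symmetric $F$, we let $\mathfrak a_F$ be the ideal generated by the coordinates of $P_F(v)\coloneqq F(v,\dots,v)$. The definitions are recalled in Sections~\ref{sec:prelim} and~\ref{sec:indices}.

\begin{theorem}[Isotropy index]\label{thm:iso}
Let $m\coloneqq\min_i\dim\V_i$.
\begin{enumerate}[label=(\alph*)]
\item We have $m\le\PR(F)(\alpha(F)+1)^{d-1}+\alpha(F)$.
\item If $F$ is alternating, then $m\le\PR(F)\binom{\alpha_\w(F)}{d-1}+\alpha_\w(F)$.
\item If $F$ is symmetric and $\K$ is algebraically closed, then $m\le\PR(F)\binom{\alpha_\s(F)+d-1}{d-1}+\alpha_\s(F)$.
\end{enumerate}
\end{theorem}

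\begin{theorem}[Completeness index]\label{thm:comp}
Let $\rho(F)\coloneqq\GR(F)$ if $\K$ is infinite, and $\rho(F)\coloneqq\AR(F)$ if $\K$ is finite.
\begin{enumerate}[label=(\alph*)]
\item We have $\rho(F)<(\beta(F)+1)^d$.
\item If $F$ is alternating, then $\rho(F)<\binom{\beta_\w(F)+1}{d}$.
\item If $F$ is symmetric, then $\beta_\s(F)\le\height(\mathfrak a_F)\le\GR(F)$. Moreover,
\[
\height(\mathfrak a_F)<\binom{\beta_\s(F)+d}{d}
\]
if $\K$ is infinite or, more generally, if $|\K|>\binom{\beta_\s(F)+d}{d-1}$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:iso} contains \cite[Theorem~1.1]{CY}. Parts (a) and (b) of Theorem~\ref{thm:comp} contain the corresponding parts of \cite[Theorem~1.2]{CY}. They are stronger over $\mathsf F_q$, where the original bounds carry the extra term $d+\lceil N(d-1)/(q-1)\rceil$, with $N$ the right-hand side above.

Part (c) departs from \cite[Theorem~1.2(c)]{CY} in two places. First, that statement includes the inequality $\GR(F)<\binom{\beta_\s(F)+d}{d}$ over infinite fields. This is false in general. It does hold up to a factor depending on $d$, and it holds as stated once $\beta_\s(F)$ is large.

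\begin{proposition}[Geometric rank of symmetric maps]\label{prop:sym}
Let $\K$ be infinite with $\ch\K=0$ or $\ch\K>d$. For a nonzero symmetric $F$, put $N\coloneqq\binom{\beta_\s(F)+d}{d}$.
\begin{enumerate}[label=(\alph*)]
\item We have $\GR(F)\le 2^{d-1}\height(\mathfrak a_F)<2^{d-1}N$.
\item If $d\le2$ or $\beta_\s(F)\ge 2^{d-1}d(d-1)$, then $\GR(F)<N$.
\item For every $d\ge3$, there is an $F$ with $\beta_\s(F)=1$ and $\GR(F)\ge\binom d2+1\ge N$.
\end{enumerate}
\end{proposition}

The second difference concerns small finite fields.

\begin{remark}[The case not covered]\label{rmk:gap}
Over finite fields, the upper bound on $\height(\mathfrak a_F)$ is stated in \cite{CY} under the hypotheses $\ch\K>d$ and $|\K|>\height(\mathfrak a_F)$. Assume these, and write $b\coloneqq\beta_\s(F)$. Then $b\ge1$, because $P_F$ is nonzero of degree $d<|\K|$. Either Theorem~\ref{thm:comp}(c) applies, or
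\[
\height(\mathfrak a_F)<|\K|\le\binom{b+d}{d-1}=\frac{d}{b+1}\binom{b+d}{d}.
\]
This yields the stated bound whenever $b\ge d-1$. If $1\le b\le d-2$ and $|\K|\le\binom{b+d}{d-1}$, we obtain it only up to the factor $d/(b+1)$, and we do not know whether it holds exactly. The argument in \cite{CY} does not settle this case either. It treats the $d$ arguments of $F(v_{j_1},\dots,v_{j_d})$ as independent variables even when an index is repeated. Both the threshold $|\K|>\height(\mathfrak a_F)$ and the inequality refuted by Proposition~\ref{prop:sym}(c) are drawn from that step.
\end{remark}

The closest precedent for our method is \cite[Proposition~4.5]{CY}, where the coefficients of a linear relation are pigeonholed within one step of the induction over a finite field. What is new is to do this once, for all the vectors at the same time, and to observe that the same argument with dimensions works over infinite fields. The deletion of terms in Lemma~\ref{lem:relation} is Lovett's argument \cite[Section~2]{Lovett}, and the restriction to a subspace there is the monotonicity of geometric rank from \cite{KMZ}. For Theorem~\ref{thm:iso} we use the greedy construction of \cite{CY}, and only merge its three cases.

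\subsection{Applications}\label{subsec:app}
Theorem~\ref{thm:comp} gives the principal application \cite[Theorem~1.3]{CY} in the following form.

\begin{theorem}[Subrank vs.\ geometric rank]\label{thm:subrank}
Let $T$ be a tensor of order $k\ge2$ over $\K$. Then $\GR(T)<(\Q(T)+1)^{k-1}$ if $\K$ is infinite, and $\AR(T)<(\Q(T)+1)^{k-1}$ if $\K$ is finite. Hence $\Q(T)\le\GR(T)\lesssim_k\Q(T)^{k-1}$ over every field. The exponent is optimal: for each $n\ge1$, some $T_0\in(\K^n)^{\otimes k}$ satisfies $\GR(T_0)\ge n/2$ and $\Q(T_0)^{k-1}\le kn+1$.
\end{theorem}

\subsection{Organization}
Sections~\ref{sec:prelim} and~\ref{sec:indices} fix the definitions. Section~\ref{sec:lemmas} contains two lemmas, from which Theorem~\ref{thm:comp} is deduced in Section~\ref{sec:proofs}. That section also proves Theorem~\ref{thm:iso}. Proposition~\ref{prop:sym} and Theorem~\ref{thm:subrank}, which the main proofs do not use, are proved in Section~\ref{sec:applications}.

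\section{Preliminaries}\label{sec:prelim}
All vector spaces are finite-dimensional, and $[n]\coloneqq\{1,\dots,n\}$. For a $\K$-vector space $\X$, we put $\overline\X\coloneqq\X\otimes_\K\Kb$. The zero set in $\overline\X$ of a polynomial map $\Phi$ is denoted by $Z(\Phi)$. When $\K$ is finite, $\Pr[\Phi=0]$ is the proportion of points of $\X$ at which $\Phi$ vanishes.

\subsection{Tensor ranks}
We identify $F$ with a tensor of order $d+1$ in $\V_1^*\otimes\cdots\otimes\V_d^*\otimes\W$.

\begin{definition}[Ranks]
The \emph{geometric rank} of $F$ is $\GR(F)\coloneqq\codim Z(F)$. If $\K=\mathsf F_q$, its \emph{analytic rank} is $\AR(F)\coloneqq-\log_q\Pr[F=0]$. Its \emph{partition rank} $\PR(F)$ is the least $t$ such that
\begin{equation}\label{eq:pr}
F=f_1G_1+\cdots+f_tG_t,
\end{equation}
where each $f_i$ is a multilinear form in a nonempty set of the $d$ arguments, and $G_i$ is a $\W$-valued multilinear map in the remaining ones. The \emph{subrank} $\Q(T)$ of a tensor of order $k$ is the largest $r$ such that $(g_1\otimes\cdots\otimes g_k)T=I_r\coloneqq\sum_{j=1}^re_j^{\otimes k}$ for some linear maps $g_1,\dots,g_k$.
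\end{definition}

For symmetric $F$, we have $\height(\mathfrak a_F)=\codim Z(P_F)$.

\subsection{Dimension theory}
We use two textbook facts over $\Kb$. By a \emph{cone} we mean a nonempty Zariski closed subset of a vector space that is stable under scaling.

\begin{lemma}[Fibers]\cite[Exercise~II.3.22]{Hartshorne}\label{lem:fiber}
If $I\to Y$ is a morphism of varieties and $I$ is irreducible, then every nonempty fiber has dimension at least $\dim I-\dim Y$.
\end{lemma}

\begin{lemma}[Cones]\label{lem:cone}
Any two cones $Z,Z'$ in the same space satisfy $\codim(Z\cap Z')\le\codim Z+\codim Z'$. In particular, for a linear subspace $\mathbb Y$, the codimension of $Z\cap\mathbb Y$ in $\mathbb Y$ is at most $\codim Z$.
\end{lemma}

Lemma~\ref{lem:cone} is the affine dimension theorem \cite[Proposition~I.7.1]{Hartshorne}, which applies because every irreducible component of a cone contains the origin.

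\section{The two indices}\label{sec:indices}
We describe the general, alternating and symmetric cases in one notation. In the last two, $\V_1=\cdots=\V_d=\V$. Given $s\ge1$, define a set of \emph{labels} and a set $\J$ of $d$-tuples of labels as follows.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|c|c|c|c}
&\text{labels}&\text{tuples in }\J&N&E\\ \hline
\text{general}&[d]\times[s]&((1,j_1),\dots,(d,j_d))&s^d&s^{d-1}\\
\text{alternating}&[s]&j_1<\cdots<j_d&\binom sd&\binom{s-1}{d-1}\\
\text{symmetric}&[s]&j_1\le\cdots\le j_d&\binom{s+d-1}{d}&\binom{s+d-2}{d-1}
\end{array}
\]
Here $N=|\J|$, and $E$ is the number of tuples in which a given label occurs.

Let $\X$ be the space of families $x=(x_a)$ indexed by the labels, where $x_{(i,j)}\in\V_i$ in the general case and $x_j\in\V$ in the other two. For $J=(a_1,\dots,a_d)\in\J$, put $x_J\coloneqq(x_{a_1},\dots,x_{a_d})$. Let $\U_i$ be the span of $x_{(i,1)},\dots,x_{(i,s)}$, respectively let $\U$ be the span of $x_1,\dots,x_s$. We call $x$ a \emph{frame} if these spans have dimension $s$.

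\begin{definition}[Isotropy and completeness indices]
The \emph{isotropy index} of $F$ is the largest $s$ for which some frame satisfies $F(x_J)=0$ for all $J\in\J$. The \emph{completeness index} is the largest $s$ for which some frame makes the $N$ vectors $F(x_J)$, $J\in\J$, linearly independent. An index is $0$ if there is no such $s$.
\end{definition}

Thus the linear map induced by $F$ on $\U_1\otimes\cdots\otimes\U_d$, $\Lambda^d\U$ or $\Sym^d\U$ is required to be zero, respectively injective. These are the indices of \cite[Definition~3.1]{CY}. In characteristic at most $d$, we read completeness as it is used in the proofs there; see \cite[Remark~3.2(d)]{CY}.

\section{Linear relations among values}\label{sec:lemmas}
For a coefficient vector $c=(c_J)_{J\in\J}$, consider the homogeneous polynomial map
\[
\Phi_c(x)\coloneqq\sum_{J\in\J}c_JF(x_J).
\]
The first lemma finds a relation $\Phi_c=0$ that holds often. The second limits how often any relation can hold.

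\begin{lemma}[Pigeonhole principle]\label{lem:pigeon}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If the vectors $F(x_J)$ are linearly dependent for every $x\in\overline\X$, then $\codim Z(\Phi_c)<N$ for some nonzero $c\in\Kb^{\J}$.
\item If $\K=\mathsf F_q$ and they are linearly dependent for every $x\in\X$, then $\Pr[\Phi_c=0]>q^{-N}$ for some nonzero $c\in\K^{\J}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), the closed set
\begin{equation}\label{eq:incidence}
I\coloneqq\{(x,[c])\in\overline\X\times\mathbb P^{N-1}:\Phi_c(x)=0\}
\end{equation}
projects onto $\overline\X$, so it has a component of dimension at least $\dim\X$. By Lemma~\ref{lem:fiber}, some fiber $Z(\Phi_c)$ of $I\to\mathbb P^{N-1}$ has dimension at least $\dim\X-(N-1)$. For (b), the zero sets of the $q^N-1$ maps $\Phi_c$ with $c\ne0$ cover $\X$.
\end{proof}

\begin{lemma}[Relations are rare]\label{lem:relation}
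Let $c\in\Kb^\J$ be nonzero.
\begin{enumerate}[label=(\alph*)]
\item Suppose that no tuple $J$ with $c_J\ne0$ has a repeated label, as is automatic in the general and alternating cases. Then $\GR(F)\le\codim Z(\Phi_c)$. If also $\K$ is finite and $c\in\K^\J$, then $\Pr[\Phi_c=0]\le\Pr[F=0]$.
\item In the symmetric case, $\height(\mathfrak a_F)\le\codim Z(\Phi_c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{itemize}
\item[$\diamond$] For (a), fix $L\in\J$ with $c_L\ne0$. The terms of $\Phi_c$ have distinct sets of labels, each of size $d$. So on the subspace where $x_a=0$ for all labels $a$ outside $L$, we have $\Phi_c(x)=c_LF(x_L)$. Lemma~\ref{lem:cone} gives the first inequality.

Now let $\K$ be finite, and let $a$ be a label. When the other vectors are fixed, any sum of terms of $\Phi_c$ is an affine function of $x_a$, and its linear part consists of the terms containing $a$. An affine map has at most as many zeros as its linear part. Hence deleting the terms that do not contain $a$ cannot decrease the probability of vanishing. After we do this for each of the $d$ labels of $L$, only $c_LF(x_L)$ remains.

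\item[$\diamond$] For (b), choose $\lambda\in\Kb^s$ with $\gamma\coloneqq\sum_{J=(j_1,\dots,j_d)}c_J\lambda_{j_1}\cdots\lambda_{j_d}\ne0$. This is possible because the monomials are distinct. On the subspace $\{(\lambda_1v,\dots,\lambda_sv):v\in\overline\V\}\simeq\overline\V$, the map $\Phi_c$ equals $\gamma P_F(v)$. Apply Lemma~\ref{lem:cone}.\qedhere
\end{itemize}
\end{proof}

\section{Bounding the two indices}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Let $s$ be the completeness index plus one. In each case, the upper bound to be proved is $N$. The vectors $F(x_J)$ are linearly dependent for every $x\in\X$. For frames this is the choice of $s$. For any other $x$, they lie in the image of $\U_1\otimes\cdots\otimes\U_d$, $\Lambda^d\U$ or $\Sym^d\U$, which then has dimension less than $N$. (In the alternating case $s>d$, since $F\ne0$.)
\begin{itemize}
\item[$\diamond$] Suppose that $\K=\mathsf F_q$ in (a) or (b). Lemmas~\ref{lem:pigeon}(b) and~\ref{lem:relation}(a) give a $c$ with
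\[
q^{-N}<\Pr[\Phi_c=0]\le\Pr[F=0]=q^{-\AR(F)}.
\]

\item[$\diamond$] In the other cases, consider the matrix with columns $F(x_J)$. Its $N\times N$ minors vanish on $\X$, so they are zero as polynomials if $\K$ is infinite. In (c), each minor has degree $dN/s=\binom{s+d-1}{d-1}$ in each $x_j$, so the same is true as soon as $|\K|$ exceeds this number. Hence the vectors $F(x_J)$ are dependent for every $x\in\overline\X$. Lemma~\ref{lem:pigeon}(a) gives a nonzero $c$ with $\codim Z(\Phi_c)<N$. By Lemma~\ref{lem:relation}, this codimension is at least $\GR(F)$ in (a) and (b), and at least $\height(\mathfrak a_F)$ in (c).

\item[$\diamond$] It remains to check the first two inequalities of (c). Let $u_1,\dots,u_b$ be a frame witnessing $b=\beta_\s(F)$. In the expansion of $P_F(\sum_j\lambda_ju_j)$ in the independent vectors $F(u_J)$, the coefficient of $F(u_j,\dots,u_j)$ is $\lambda_j^d$. Thus $Z(P_F)$ meets the $\Kb$-span of the $u_j$ only at the origin, and Lemma~\ref{lem:cone} gives $b\le\height(\mathfrak a_F)$. The same lemma, applied to $Z(F)$ and the diagonal of $\overline\V^d$, gives $\height(\mathfrak a_F)\le\GR(F)$.\qedhere
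\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Let $s$ be the isotropy index plus one, and take a decomposition \eqref{eq:pr} with $t=\PR(F)$. In each case, the claim is that $m\le tE+s-1$. Suppose instead that $m\ge tE+s$. We construct a frame with $f_i(x_J)=0$ for all $i\in[t]$ and $J\in\J$. It satisfies $F(x_J)=0$ for all $J$, contrary to the choice of $s$.

Choose the vectors $x_a$ one at a time, and impose each equation $f_i(x_J)=0$ when the last of the vectors occurring in it is chosen. At most $tE$ equations are imposed on $x_a$. They are linear in (a) and (b), and homogeneous of positive degree in (c). Their solution set therefore has dimension at least $m-tE\ge s$, by linear algebra in (a) and (b) and by Lemma~\ref{lem:cone} in (c). To obtain a frame, $x_a$ only has to avoid the span of at most $s-1$ earlier vectors, so a suitable solution exists.
\end{proof}

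\section{Applications}\label{sec:applications}

\subsection{Geometric rank of symmetric maps}

\begin{proof}[Proof of Proposition~\ref{prop:sym}]
\begin{itemize}
\item[$\diamond$] For (a), we use the polarization identity
\[
2^{d-1}d!\,F(v_1,\dots,v_d)=\sum_{\varepsilon\in\{\pm1\}^d,\ \varepsilon_1=1}\varepsilon_1\cdots\varepsilon_d\,P_F(\varepsilon_1v_1+\cdots+\varepsilon_dv_d).
\]
Each of the $2^{d-1}$ summands vanishes on a cone of codimension $\height(\mathfrak a_F)$, and $Z(F)$ contains the intersection of these cones. Now apply Lemma~\ref{lem:cone} and Theorem~\ref{thm:comp}(c).

\item[$\diamond$] For (b), let $s=\beta_\s(F)+1$. As above, the set $I$ in \eqref{eq:incidence} has a component $I_0$ of dimension at least $\dim\X$. Since $I_0$ is stable under scaling of $x$, its image in $\mathbb P^{N-1}$ is the closed set $Y=\{[c]:(0,[c])\in I_0\}$. By Lemma~\ref{lem:fiber}, $\codim Z(\Phi_c)\le\dim Y$ for every $[c]\in Y$.

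If some $[c]\in Y$ is supported on tuples without repeated labels, then Lemma~\ref{lem:relation}(a) gives $\GR(F)\le\dim Y<N$. This always happens for $d=1$. Otherwise, the cone over $Y$ meets a linear space of dimension $\binom sd$ only at the origin, so $\dim Y\le N-1-\binom sd$ by Lemma~\ref{lem:cone}. Part (a) and Lemma~\ref{lem:relation}(b) then give
\[
\GR(F)\le2^{d-1}\Bigl(N-1-\binom sd\Bigr).
\]
For $d=2$, the right-hand side is $2(s-1)<\binom{s+1}{2}=N$. For $s\ge2^{d-1}d(d-1)$ it is also less than $N$, because
\[
\frac1N\binom sd=\prod_{i=0}^{d-1}\frac{s-i}{s+i}\ge1-\frac{d(d-1)}{s}\ge1-2^{1-d}.
\]

\item[$\diamond$] For (c), let $n\coloneqq\binom d2+d-1$, and equip $\K^n$ with the standard bilinear form. Define symmetric maps on $\K^n$ and on $\V\coloneqq\K^n\oplus\K$ by
\begin{align*}
G(v_1,\dots,v_d)&\coloneqq\sum_{i<j}\langle v_i,v_j\rangle\prod_{l\ne i,j}v_l\in\Sym^{d-2}\K^n,\\
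F\bigl((v_1,t_1),\dots,(v_d,t_d)\bigr)&\coloneqq\bigl(G(v_1,\dots,v_d),\ t_1\cdots t_d\bigr).
\end{align*}
Let $\U\subseteq\V$ be a plane, and let $\U'$ be its projection to $\K^n$. The values of $F$ on $\U^d$ lie in $\Sym^{d-2}\U'\oplus\K$, which has dimension at most $d$, whereas $\dim\Sym^d\U=d+1$. So no plane is complete, and hence no larger subspace is. Since $P_F(0,1)\ne0$, we get $\beta_\s(F)=1$ and $N=d+1$.

The linearly dependent tuples $(v_1,\dots,v_d)$ form a set of codimension $n-d+1=\binom d2$. For an independent tuple, the products $\prod_{l\ne i,j}v_l$ are linearly independent, so $G$ vanishes only if $\langle v_i,v_j\rangle=0$ for all $i<j$. Given $v_1,\dots,v_{j-1}$, this imposes $j-1$ independent linear conditions on $v_j$, for a total of $\binom d2$. Hence $\GR(G)\ge\binom d2$. Finally, $Z(F)=Z(G)\times\{t_1\cdots t_d=0\}$, so $\GR(F)\ge\binom d2+1\ge d+1$.\qedhere
\end{itemize}
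\end{proof}

\subsection{Geometric rank and subrank}
We quote two results about tensors of order $k$, which are needed only to state Theorem~\ref{thm:subrank} uniformly in the field. Over any field, $\Q(T)\le\GR(T)$ \cite{KMZ}. Over finite fields, $\GR(T)\le C_k\AR(T)$ with $C_k$ depending only on $k$ \cite{CYstability,MZ}. For optimality, we use the parameter count and the splitting of the identity tensor due to Derksen, Makam and Zuiddam \cite{DMZ}.

\begin{proof}[Proof of Theorem~\ref{thm:subrank}]
We may assume $T\ne0$, so that $\Q(T)\ge1$. View $T$ as a multilinear map $F$ with $d=k-1$, and take a frame witnessing $s=\beta(F)$. Since the vectors $F(x_J)$ are independent, some linear map $\W\to\K^s$ sends $F(x_{(1,j)},\dots,x_{(d,j)})$ to $e_j$ for each $j$, and all the other $F(x_J)$ to zero. Thus $\beta(F)\le\Q(T)$, and the upper bounds follow from Theorem~\ref{thm:comp}(a) and the quoted results.

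Next, let $r$ be the least positive integer with $r^{k-1}\ge kn+2$, and let $B\subseteq(\K^n)^{\otimes k}$ be the set of tensors of subrank at least $r$. The tuples of linear maps $g_1,\dots,g_k:\K^n\to\K^r$ form a space of dimension $knr\le r^k-2$. If $(g_1\otimes\cdots\otimes g_k)T=I_r$ has a solution $T$, then every $g_i$ is surjective, so the solutions form an affine space of codimension $r^k$. Hence $B$ has density at most $q^{-2}$ if $\K=\mathsf F_q$, and lies in a proper Zariski closed set if $\K$ is infinite. In both cases there is a $T$ such that neither $T$ nor $I_n-T$ lies in $B$. Since $Z(T)\cap Z(I_n-T)\subseteq Z(I_n)$, Lemma~\ref{lem:cone} gives
\[
n=\GR(I_n)\le\GR(T)+\GR(I_n-T).
\]
So one of these two tensors, say $T_0$, has $\GR(T_0)\ge n/2$. It also satisfies $\Q(T_0)^{k-1}\le(r-1)^{k-1}\le kn+1$.
\end{proof}

\end{document}
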